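\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\ri}{\mathrm i}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The exact thickness--bandwidth law and the attainable responses of bubble meta-screens}
\author{Claude}
\date{Autonomous unpublished manuscript}
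\maketitle

\begin{abstract}
This paper solves the optimal design problem for bubble meta-screens in the thin-layer limit. Weakly damped gas bubbles, of arbitrary number, shapes and positions, are placed in a layer of thickness $\e$ on a sound-soft wall, and the density ratio is of order $\e^2$. We show that Rozanov's causality bound on broadband absorption is not attained in this regime. The sharp bound is obtained by replacing the thickness by $\frac\e2\big(1+\sqrt{1-\omega_*^2/\omega^2}\big)$, where $\omega_*$ is an explicit frequency below which no screen resonates. We then characterize all limits of scattering operators near a given frequency, for flat or curved walls and for all incident waves at once. Besides causality, passivity and reciprocity there is exactly one constraint, an explicit operator inequality. Every response which satisfies it is realized by a single layer of flat bubbles. A necessary and sufficient condition for super-absorption follows.
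\end{abstract}

\noindent{\footnotesize Mathematics Subject Classification (MSC2020): 35J05, 35B34, 35P25, 49Q10.}

\section{Introduction}

This article is about the limits of what can be achieved with a \emph{bubble meta-screen}. Such a screen is a layer of gas inclusions in a liquid. Although it is much thinner than the wavelength, the Minnaert resonance of the inclusions allows it to change the reflection of sound completely.

\medskip

Almost total absorption by a bubble screen was observed in \cite{Leroy}. Ammari, Fitzpatrick, Gontier, Lee and Zhang \cite{AFGLZ} analyzed a periodic screen on a sound-soft plane, with one bubble per cell and a density ratio proportional to the square of the thickness. They computed its reflection coefficient and gave a formal explanation of super-absorption. Later works treat two resonators per cell \cite{ADHLY} and dilute distributions on curved surfaces \cite{ACCS}. Recently Ammari, Gao and Vrabac \cite{AGV} derived a reduced model for any fixed number of resonators per cell, and optimized their shapes numerically for broadband absorption. These works proceed from a geometry to its response. They leave open the converse question: given the two materials and the thickness, which responses can be obtained, and how good is the best absorber?

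\medskip

Causality gives necessary conditions. For a layer of thickness $\e$ on a sound-soft plane, with inclusions lighter than the liquid, Rozanov's bound \cite{Rozanov} on the reflection coefficient $R$ reads
\begin{equation}\label{eq:Rozanov}
 \int_0^\infty \log\frac1{|R|}\,\frac{dk}{k^2}\le \pi\e ,
\end{equation}
where $k$ is the wave number. Its counterpart for a rigid wall underlies the absorbers of \cite{YCFS}. It has been extended to several channels \cite{Han} and to coated spheres \cite{KSH}. In electromagnetism there are also material-dependent bounds at one frequency \cite{KZM}, and a representation of scatterers by matrix-valued oscillators subject to sum rules \cite{ZMM}. To our knowledge, no set of conditions of this kind has been shown to be sufficient for screens made of two given materials.

\medskip

Our main results give necessary and sufficient conditions, in the scaling of \cite{AFGLZ} and for weak damping. Let $\rho$ be the density of the liquid and $\kappa_b$ the bulk modulus of the gas. No screen resonates below $\omega_*=(2/\e)\sqrt{\kappa_b/\rho}$. Above $\omega_*$, the integrand in \eqref{eq:Rozanov} can be divided by $\frac12(1+\sqrt{1-\omega_*^2/\omega^2})<1$, and the resulting inequality is sharp at every frequency (Theorem~\ref{th:law}). We also describe all the limits of the full scattering operator, on the natural frequency scale of the resonance, by one operator inequality (Theorem~\ref{th:closure}). Most of these limits are nonlocal and do not come from a surface impedance. For instance, absorbing waves at many angles simultaneously needs no more thickness than absorbing the most oblique of them (Theorem~\ref{th:super}).

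\medskip

The bounds rest on a new sum rule for the modes of an arbitrary screen. We obtain it by averaging elementary inequalities for strings, of the kind used by Krein \cite{Krein}, against the Marchenko--Pastur law. The construction uses Colin de Verdi\`ere's idea \cite{CdV} of prescribing spectral data by perturbing a stable multiple eigenvalue of a graph. Realization theorems in a similar spirit are known for static diffusion \cite{CS} and for networks at a fixed frequency \cite{MS}.

\medskip

Section~\ref{sec:statement} contains the setting and the theorems. The necessary conditions are proved in Section~\ref{sec:bounds}, and the screens are constructed in Section~\ref{sec:construction}. Section~\ref{sec:illustration} evaluates the law for air in water.

\section{Statement of the problem}\label{sec:statement}

The liquid and the bubbles occupy a domain $\Omega$ of one of the following types:
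\begin{enumerate}[(a)]
\item the periodic half-space $(\R^2/\cR)\times(0,\infty)$, where $\cR$ is a lattice with reciprocal lattice $\cR^*$;
\item the half-space $\R^3_+$;
\item the connected exterior of a smooth bounded obstacle in $\R^3$.
\end{enumerate}
The wall is $\Sigma=\partial\Omega$. Near it we use normal coordinates $(x,t)$, where $x\in\Sigma$ and $t$ is the distance to $\Sigma$. The coated part of the wall is a bounded connected open set $P\subset\Sigma$ whose boundary has zero area. A \emph{screen of thickness $\e$} is any measurable set
\[
 D\subset\Omega_\e:=P\times(0,\e).
\]
It represents the region filled with gas.

Let $v$ and $v_b$ be the sound speeds in the liquid and in the gas. They are fixed. As in \cite{AFGLZ}, the ratio of the density of the gas to that of the liquid is
\[
 \delta=\mu\e^2,\qquad \mu>0\ \text{fixed}.
\]
Damping is described by a loss factor $\eta>0$ in the gas. At frequency $\omega$ we put $k=\omega/v$ and $k_b^2=(1+\ri\eta)\omega^2/v_b^2$. The pressure satisfies
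\begin{equation}\label{eq:pb}
\left\{\begin{aligned}
 &(\Delta+k^2)U=0\ \text{ in }\Omega\setminus\overline D,\qquad (\Delta+k_b^2)U=0\ \text{ in }D,\\
 &U|_+=U|_-,\qquad \partial_\nu U|_-=\delta\,\partial_\nu U|_+\ \text{ on }\partial D,\\
 &U=0\ \text{ on }\Sigma .
\end{aligned}\right.
\end{equation}
This is understood in the weak sense, with coefficient $\delta^{-1}$ in $D$, so no regularity of $D$ is needed.

\medskip

We recall some standard facts about the bare wall. They follow from explicit formulas in cases (a) and (b); for (c) see \cite[Chapter 4]{DZ}. In case (a) we exclude the values $k=|\xi|$, $\xi\in\cR^*$. The outgoing Dirichlet resolvent $G_k=(-\Delta-k^2-\ri0)^{-1}$ has a symmetric kernel. It maps $H^{-1}_{\rm comp}$ to $H^1_{\rm loc}$ and $L^2_{\rm comp}$ to $H^2_{\rm loc}$, continuously in $k$, and
\begin{equation}\label{eq:Stone}
 G_k-G_k^*=2\ri\,\cU_k\cU_k^* .
\end{equation}
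Here $\cU_kg$ is the total field of the bare wall for the incident amplitude $g$ in a Hilbert space $\cH$. In case (a), $g=(g_\xi)$ is indexed by the propagating orders $\xi\in\cR^*$, $|\xi|<k$, and
\[
 \cU_kg=\sum_\xi g_\xi\frac{e^{\ri\xi\cdot x}\sin(k_\xi t)}{\sqrt{|\Sigma|k_\xi}},\qquad k_\xi=\sqrt{k^2-|\xi|^2}.
\]
In cases (b) and (c), $\cH$ is the $L^2$ space of the incident directions, and $\cU_kg$ is $\sqrt k/4\pi$ times the superposition, with density $g$, of the total fields of plane waves. There is an antiunitary involution $\mathcal J$ of $\cH$ with $\overline{\cU_kg}=\cU_k\mathcal Jg$. Vectors fixed by $\mathcal J$, and operators commuting with it, are called \emph{real}.

For $g\in\cH$, problem \eqref{eq:pb} has a unique solution $U=\cU_kg+G_kf$ with $f$ supported in $\overline{\Omega_\e}$. Indeed the problem is of Fredholm type, and for $g=0$ the energy identity forces $U=0$ a.e.\ in $D$, whence $f=0$. We define the \emph{scattering operator}, relative to the bare wall, by
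\[
 S(\omega,\eta)g:=g+2\ri\,\cU_k^*f .
\]
By \eqref{eq:Stone}, $U$ has the incoming part of $\cU_kg$ and the outgoing part of $\cU_kSg$. In case (a), the specular reflection coefficient at normal incidence is $R(\omega,\eta)=-S(\omega,\eta)_{00}$.

Finally we set
\begin{equation}\label{eq:ell}
 \omega_*:=2\sqrt\mu\,v_b,\qquad \lambda:=\frac{4\omega^2}{\omega_*^2},\qquad
 \ell=\ell(\lambda):=\frac12\Big(1+\sqrt{1-4/\lambda}\Big)\quad(\lambda\ge4).
\end{equation}
Note that $\lambda\ell(1-\ell)=1$. We write $k_j,\ell_j$ for the values of $k,\ell$ at a frequency $\omega_j$. Our first result is the thickness--bandwidth law.

\begin{theorem}\label{th:law}
Consider case (a) with $P=\Sigma$.
\begin{enumerate}[(i)]
\item For all screens $D_\e$, all loss factors $\eta_\e\to0$ and every compact interval $I\subset[\omega_*,\infty)$,
\begin{equation}\label{eq:law}
 \limsup_{\e\to0}\ \frac1\e\int_I\log\frac1{|R(\omega,\eta_\e)|}\ \frac{v\,d\omega}{\omega^2\,\ell}\ \le\ \pi .
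\end{equation}
If instead $I\subset(0,\omega_*)$, then $\int_I\log(1/|R|)\,d\omega=o(\e)$.
\item Let $\omega_*<\omega_1<\dots<\omega_q$, and let $\alpha_j\ge0$ be continuous functions on compact intervals $I_j\subset\R$ such that
\begin{equation}\label{eq:budget}
 \sum_{j=1}^q\frac1{2k_j\ell_j}\int_{I_j}\alpha_j(\sigma)\,d\sigma<\pi .
\end{equation}
Then there are $\gamma>0$ and screens $D_\e$ such that, for all small $\e$,
\[
 \big|R(\omega_j\sqrt{1+\e\sigma},\e\gamma)\big|\le e^{-\alpha_j(\sigma)}\qquad(\sigma\in I_j,\ 1\le j\le q).
\]
\end{enumerate}
\end{theorem}

The left side of \eqref{eq:budget} is exactly what the attenuations $\alpha_j$ contribute to \eqref{eq:law}. So neither the constant nor the weight in \eqref{eq:law} can be improved.

\medskip

The theorem shows that the natural relative bandwidth is of order $\e$. For $z=\sigma+\ri\gamma$ in the upper half-plane $\C_+$ we therefore put
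\[
 S^\omega(z):=S(\omega\sqrt{1+\e\sigma},\e\gamma).
\]
Convergence of $S^\omega$ always means convergence in operator norm, locally uniformly in $\C_+$. An \emph{oscillator measure} is a finite Borel measure $M$ on $\R$ whose values are real nonnegative operators on $\cH$. We associate with it
\begin{equation}\label{eq:SM}
 K_M(z)=\int_\R\frac{dM(s)}{s-z},\qquad S_M=(I+\ri K_M)(I-\ri K_M)^{-1}.
\end{equation}
This form expresses causality, passivity and reciprocity. We also need the compact operators
\[
 N:\cH\to L^2(P),\quad Ng=\partial_t\,\cU_kg|_{P},\qquad\text{and}\qquad W=N^*N .
\]
They depend only on the bare wall and on $P$. In case (a) with $P=\Sigma$ one has $W=\operatorname{diag}(k_\xi)$. Our main result is the following.

\begin{theorem}\label{th:closure}\leavevmode
\begin{enumerate}[(i)]
\item Let $\omega>\omega_*$. Every sequence of screens with $\e\to0$ has a subsequence along which $S^\omega\to S_M$, where $M$ is an oscillator measure with
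\begin{equation}\label{eq:main}
 M(\R)\le\ell\,W .
\end{equation}
Conversely, for every such $M$ there are screens $D_\e$ for which $S^\omega\to S_M$ as $\e\to0$. They consist of finitely many separate bubbles, whose diameters tend to zero.
\item If $\omega<\omega_*$, then $S^\omega\to I$ for every family of screens.
\item Consider case (a) with $P=\Sigma$, and frequencies $\omega_*<\omega_1<\dots<\omega_q$ at which only the order $\xi=0$ propagates. Then both assertions in (i) hold for $S^{\omega_1},\dots,S^{\omega_q}$ simultaneously, with \eqref{eq:main} replaced by $\sum_jM_j(\R)/(k_j\ell_j)\le1$.
\end{enumerate}
\end{theorem}

As a consequence, we can decide when super-absorption is possible.

\begin{theorem}\label{th:super}
Let $\omega>\omega_*$ and $\gamma>0$, and let $\Pi$ be a real orthogonal projection of finite rank on $\cH$. There are screens with $S(\omega,\e\gamma)\Pi\to0$ if and only if $\gamma\Pi\le\ell W$. In particular, in case (a) with $P=\Sigma$, all propagating orders can be absorbed at once if and only if $\gamma\le\ell\min_\xi k_\xi$.
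\end{theorem}

\begin{remark}
At normal incidence, the resonant part of the reflection coefficient of \cite{AFGLZ} is $-S_M$ for a single Dirac mass $M$. Its weight is the radiative damping divided by $\e$, and the absorption condition found there is $\gamma=M(\R)$.
\end{remark}

\begin{remark}
The bubbles we construct are flat, and the gaps between them are $o(\e)$. They can be replaced by balls if the gaps are allowed to be arbitrarily small (Remark~\ref{rem:balls}). We give no rate of convergence. We do not treat the endpoint $\omega=\omega_*$ in Theorem~\ref{th:closure}, rigid walls, or the characterization for several frequencies and several channels together.
\end{remark}

\section{Proof of the necessary conditions}\label{sec:bounds}

All estimates in this section are uniform with respect to the screen $D$. In normal coordinates the metric is $dt^2+(1+O(t))\,dx^2$.

\subsection{The modes of a screen and a sum rule}

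Let $\cV=H^1_0(\Omega)$, with inner product $(u,\varphi)=\int_\Omega\nabla u\cdot\nabla\bar\varphi+u\bar\varphi$. Define
\[
 a(u,\varphi)=(u,\varphi)+(\delta^{-1}-1)\int_D\nabla u\cdot\nabla\bar\varphi,\qquad
 b(u,\varphi)=\frac1{\e^2}\int_Du\bar\varphi,\qquad
 \Theta u=\e^{-1/2}u(\cdot,\e)|_P .
\]
We write $a(u)=a(u,u)$, and likewise for other forms. Let $A\ge I$ and $B\ge0$ be the operators of $a$ and $b$ on $\cV$. Since $B$ is compact, the $a$-orthogonal complement of $\ker B$ has a real $a$-orthonormal basis of \emph{modes} $\phi_n$, with
\[
 a(\phi_n,\cdot)=\lambda_n\,b(\phi_n,\cdot).
\]
Put $f_n=\Theta\phi_n\in L^2(P)$, and denote by $\langle\cdot,\cdot\rangle$ the inner product of $L^2(P)$ or of $\cH$.

\begin{lemma}[Sum rule]\label{lem:sum}
There is $\varkappa=1+O(\e)$ such that $\varkappa^2\lambda_n\ge4$ for all $n$, and
\[
 \sum_n\frac{|\langle f,f_n\rangle|^2}{\ell(\varkappa^2\lambda_n)}\le\varkappa\|f\|^2\qquad\text{for all }f\in L^2(P).
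\]
\end{lemma}

\begin{proof}
Let $m=\delta$ in $D$ and $m=1$ elsewhere. For $x\in P$ and $u\in\cV$ put
\[
 r(x)=\frac1\e\int_0^\e m\,dt\in(0,1],\qquad e(x)=\int_0^\e\frac{|\partial_tu|^2}m\,dt .
\]
Since $u(x,0)=0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:string}
 |u(x,t)|^2\le\e\,r(x)\,e(x)\qquad(0\le t\le\e).
\end{equation}
The gas above $x$ has length $\e(1-r(x))/(1-\delta)$. Hence $b(u)\le\varkappa\int_Pr(1-r)e$ and $\varkappa\,a(u)\ge\int_Pe$, for a suitable $\varkappa=1+O(\e)$. For $0\le y<4$ it follows that
\begin{equation}\label{eq:y}
 \varkappa\,a(u)-\frac y\varkappa\,b(u)\ge\int_P\big(1-yr(1-r)\big)e\ge\int_P\frac{1-yr(1-r)}r\,|\Theta u|^2\ge0 .
\end{equation}
Taking $u=\phi_n$ gives $\varkappa^2\lambda_n\ge4$. Next take for $u$ a finite partial sum of the series $\sum_n\langle f,f_n\rangle\phi_n/(1-y/(\varkappa^2\lambda_n))$, and estimate $\langle\Theta u,f\rangle$ by Cauchy--Schwarz and \eqref{eq:y}. This yields
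\begin{equation}\label{eq:y2}
 \sum_n\frac{|\langle f,f_n\rangle|^2}{1-y/(\varkappa^2\lambda_n)}\le\varkappa\int_P\frac{r\,|f|^2}{1-yr(1-r)} .
\end{equation}
We average over $y$ with the identity
\[
 \frac1{2\pi}\int_0^4\frac1{1-ys}\sqrt{\frac{4-y}y}\,dy=\frac2{1+\sqrt{1-4s}}\qquad(0\le s\le\tfrac14).
\]
For $s=1/\lambda$ its value is $1/\ell(\lambda)$. For $s=r(1-r)$ it is $1/\max(r,1-r)\le1/r$. The unknown function $r$ thus disappears from \eqref{eq:y2}, and the lemma follows.
\end{proof}

\subsection{Equivalent formulation}

Let $\chi(x,t)=\chi_1(x)\chi_2(t/\e)$, where $\chi_1,\chi_2$ are smooth cut-off functions with compact support, equal to $1$ near $\overline P$ and near $[0,1]$ respectively. Put $\cE\varphi=\e^{-1/2}\chi\varphi$. Its adjoint sends $u\in\cV$ to $\cE^*u=\e^{-1/2}\chi(1-\Delta)u\in H^{-1}_{\rm comp}$. With $G_\ri=(1-\Delta)^{-1}$, define
\[
 F_k=\cE\,\cU_k:\cH\to\cV,\qquad C_k=\cE(G_k-G_\ri)\cE^*:\cV\to\cV .
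\]

\begin{lemma}\label{lem:C}
The operators $F_k$ and $C_k$ are bounded and continuous in $k$, uniformly in $\e$. Moreover $C_k=C_k'+\ri F_kF_k^*$, where $C_k'$ is self-adjoint and preserves real functions. The bound on $C_k$ also holds for each fixed $k$ with $\Im k>0$.
\end{lemma}

\begin{proof}
Let $\Omega'$ be a fixed bounded neighborhood of the support of $\chi$ in $\Omega$, and let $\varphi\in H^2(\Omega')$ vanish on $\Sigma$. By the trace theorem, the $L^2$ norms of $\nabla\varphi(\cdot,t)$ and $\varphi(\cdot,t)/t$ on the support of $\chi_1$ are at most $C\|\varphi\|_{H^2(\Omega')}$ for small $t$. Hence $\|\cE\varphi\|_\cV\le C\|\varphi\|_{H^2(\Omega')}$. This bounds $F_k$. By duality it also bounds $G_k\cE^*$ and $G_\ri\cE^*$ from $\cV$ to $L^2_{\rm loc}$. Since $(1-\Delta)(G_k-G_\ri)=(1+k^2)G_k$, elliptic regularity bounds $(G_k-G_\ri)\cE^*$ from $\cV$ to $H^2(\Omega')$. So $C_k$ is bounded. The same argument applied to differences gives continuity, and the decomposition of $C_k$ is \eqref{eq:Stone}.
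\end{proof}

Put $\zeta=\lambda(1+\ri\eta)-\e^2k^2$ and $Q=I-A+\zeta B$. The weak form of \eqref{eq:pb} says that $f=-(\Delta+k^2)U$ equals $(1-\Delta)Qu$, for any $u\in\cV$ which agrees with $U$ in $\Omega_\e$. Let $\psi=\sqrt\e\,Qu$, so that $f=\cE^*\psi$ and $G_\ri f=\e^{-1/2}\psi$. Since $U=\cU_kg+G_kf$, we may take $u=\e^{-1/2}\psi+\sqrt\e\,(F_kg+C_k\psi)$. Then $(I-Q)u=\sqrt\e\,(F_kg+C_k\psi)$, and we obtain
\begin{equation}\label{eq:LS}
 \psi=\cT(F_kg+C_k\psi),\qquad Sg=g+2\ri F_k^*\psi ,
\end{equation}
where $\cT=\e[(A-\zeta B)^{-1}-I]$. Expanding in modes,
\begin{equation}\label{eq:T}
 \cT=\e(A^{-1}-I)+\sum_n\frac{\e\zeta}{\lambda_n-\zeta}\,(\cdot,\phi_n)\,\phi_n .
\end{equation}
For any set of modes, let $\Phi$ send a square-summable sequence $(u_n)$ to $\sum u_n\phi_n\in\cV$. Since $A\ge I$, we have $\|\Phi\|\le1$.

\begin{lemma}\label{lem:coupling}
Uniformly in the set of modes, $\|\Phi^*F_k-(\Theta\Phi)^*N\|\to0$ as $\e\to0$.
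\end{lemma}

\begin{proof}
If $\varphi=0$ in $\Omega_\e$, then $(\varphi,\phi_n)=a(\varphi,\phi_n)=\lambda_nb(\varphi,\phi_n)=0$. In $\Phi^*F_kg$ we may therefore replace $\chi\,\cU_kg$ by
\[
 \tilde u(x,t)=\vartheta(x)\,\chi_0(t)\,(\cU_kg)(x,\min(t,\e)),\qquad \vartheta=(1-\e^{-1/4}\operatorname{dist}(\cdot,P))_+ .
\]
Here $\chi_0$ is a fixed cut-off function, supported in the range of the normal coordinates and equal to $1$ near $t=0$. For $\|g\|\le1$ we have $\tilde u=O(\e)$, $\nabla_x\tilde u=O(\e^{3/4})$, and $\partial_t\tilde u=\vartheta\,1_{t<\e}\,\partial_t\cU_kg(x,0)+O(\e)$. Also $\vartheta\to1_P$ in $L^2(\Sigma)$. For $\|u\|_\cV\le1$ this gives
\[
 \e^{-1/2}(\tilde u,u)=\e^{-1/2}\int_P\int_0^\e Ng\;\partial_t\bar u\,dt\,dx+o(1)=\langle Ng,\Theta u\rangle+o(1).\qedhere
\]
\end{proof}

\subsection{Asymptotic expansion near resonance}

Fix $\omega$, and with it $k$ and $\lambda$. To a finite set of modes we associate the real symmetric matrices
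\begin{equation}\label{eq:H}
 \Lambda=\operatorname{diag}\Big(\frac{\lambda_n-\lambda}{\e\lambda}\Big),\qquad H=\Lambda-\Phi^*C_k'\Phi=\Lambda+O(1).
\end{equation}
We call a mode \emph{resonant} if $|\lambda_n-\lambda|\le\sqrt\e$. The next lemma has the form of the Mahaux--Weidenm\"uller formula \cite{MW}.

\begin{lemma}\label{lem:reduction}
Build $\Phi$ and $H$ on the resonant modes, and put
\[
 K_\e(z)=N^*\Theta\Phi\,(H-z)^{-1}(\Theta\Phi)^*N .
\]
Then $S^\omega-(I+\ri K_\e)(I-\ri K_\e)^{-1}\to0$, uniformly with respect to the screen.
\end{lemma}

\begin{proof}
For $z$ in a compact subset of $\C_+$, the parameter in \eqref{eq:T} is $\zeta=\lambda(1+\e z)+O(\e^2)$. The coefficient $\e\zeta/(\lambda_n-\zeta)$ is $O(\sqrt\e)$ for non-resonant modes, and $(\Lambda_{nn}-z)^{-1}+O(\e)$ for resonant ones. Hence $\cT=\cT_0+O(\sqrt\e)$, with $\cT_0=\Phi(\Lambda-z)^{-1}\Phi^*$. Let $V=\Phi^*F_k$. The matrix
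\[
 \Gamma=(\Lambda-\Phi^*C_k\Phi-z)^{-1}=(H-\ri VV^*-z)^{-1}
\]
exists and has norm at most $1/\Im z$. We have $(I-\cT_0C_k)^{-1}=I+\Phi\Gamma\Phi^*C_k$, which is uniformly bounded, and $(I-\cT_0C_k)^{-1}\cT_0=\Phi\Gamma\Phi^*$. By Lemma~\ref{lem:C}, the change of the wave number by $O(\e)$ in \eqref{eq:LS} is negligible. Therefore
\[
 S^\omega(z)=I+2\ri V^*\Gamma V+o(1)=2(I-\ri K)^{-1}-I+o(1),\qquad K=V^*(H-z)^{-1}V .
\]
Finally $K-K_\e\to0$ by Lemma~\ref{lem:coupling}. Both operators have nonnegative imaginary part, so $(I-\ri K)^{-1}$ and $(I-\ri K_\e)^{-1}$ are contractions.
\end{proof}

\noindent\textbf{$\bullet$ Proof of the necessary conditions in Theorem~\ref{th:closure}.}
If $\omega<\omega_*$, there are no resonant modes for small $\e$, by Lemma~\ref{lem:sum}. This proves (ii).

Let $\omega>\omega_*$. Then $K_\e(z)=N^*\int(s-z)^{-1}dX_\e(s)\,N$, where $X_\e$ is the spectral measure of $H$ multiplied by $\Theta\Phi$ on the left and $(\Theta\Phi)^*$ on the right. The values of $X_\e$ are real nonnegative operators on $L^2(P)$, and $X_\e(\R)\le\ell+o(1)$ by Lemma~\ref{lem:sum}. By Helly's theorem and a diagonal argument, along a subsequence there is a measure $X$ of the same kind, with $X(\R)\le\ell$, such that $\int\varphi\,dX_\e\to\int\varphi\,dX$ weakly for all $\varphi\in C_0(\R)$. Since $N$ is compact, $K_\e(z)\to K_M(z)$ in norm, with $M=N^*XN$. The convergence is locally uniform by equicontinuity, and \eqref{eq:main} holds.

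For several frequencies the sets of resonant modes are disjoint. Lemma~\ref{lem:sum} then gives $\sum_jX_j(\R)/\ell_j\le I$. Testing this on the constant function gives the inequality in (iii).\qed

\subsection{The bound over the whole spectrum}

\noindent\textbf{$\bullet$ Proof of Theorem~\ref{th:law}(i).}
We let $\lambda$ vary in $\C_+$, so that $k=\omega_*\sqrt\lambda/2v$ lies in the open first quadrant. The sesquilinear form of \eqref{eq:pb}, multiplied by $\ri/k$, then has a coercive real part, because $\ri/k$, $-\ri k$ and $-\ri k(1+\ri\eta)$ have positive real parts. So $R$ is holomorphic in $\lambda$. It extends continuously to the admissible $\lambda>0$, since the problem truncated by the Dirichlet-to-Neumann map is Fredholm, continuous in $k$, and uniquely solvable there.

Put $\tilde R=e^{2\ri k\e}R$, and normalize $U$ so that its mean in $x$ is $U_0=e^{-\ri k(t-\e)}+\tilde Re^{\ri k(t-\e)}$ for $t\ge\e$. Add Green's identity for $U$ in $\{t<\e\}$ to that for $U-U_0$ in $\{t>\e\}$. The boundary terms sum to $-\ri k|\Sigma|(1-\tilde R)(1+\overline{\tilde R})$. Multiplying by $\ri/k$ and taking real parts gives $|\tilde R|\le1$. The Poisson--Jensen inequality now yields
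\begin{equation}\label{eq:Poisson}
 \frac1\pi\int_0^\infty\Im\frac1{s-\lambda}\,d\nu_\e(s)\le\frac1\e\log\frac1{|\tilde R(\lambda)|},\qquad d\nu_\e:=\frac1\e\log\frac1{|R(s)|}\,ds .
\end{equation}

Fix $\lambda\in\C_+$. Then $\zeta\to\lambda$, so $\cT=O(\e)$ by \eqref{eq:T}. The first equation in \eqref{eq:LS} remains valid, with $F_kg$ replaced by
\[
 F=\cE\,\frac{\sin kt}{\sqrt{|\Sigma|k}}=\sqrt k\,F_0+o(1),\qquad F_0=|\Sigma|^{-1/2}\,\cE t .
\]
The mean in $x$ of the Green function gives $-R=1+2\ri(\psi,\overline F)=1+2\ri(\cT F,\overline F)+O(\e^2)$. Let $m_\e$ be the measure with mass $|\Sigma|^{-1}\langle1,f_n\rangle^2$ at $\lambda_n$. Using \eqref{eq:T} and the argument of Lemma~\ref{lem:coupling} for $F_0$, we find
\[
 -\tilde R=1+2\ri\e k\Big(c_\e+\lambda\int\frac{dm_\e(s)}{s-\lambda}\Big)+o(\e),
\]
where $c_\e=1+((A^{-1}-I)F_0,F_0)$ is real, bounded and independent of $\lambda$.

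From any sequence $\e\to0$ extract a subsequence with $c_\e\to c$ and $m_\e\to m$ vaguely. By Lemma~\ref{lem:sum}, $m$ is supported in $[4,\infty)$ and $\int dm/\ell\le1$. The right side of \eqref{eq:Poisson} converges, so we may also assume that $\nu_\e\to\nu$ vaguely on $(0,\infty)$. Then
\[
 \frac1\pi\int_0^\infty\Im\frac1{s-\lambda}\,d\nu(s)\le2\Im\Big[k\Big(c+\lambda\int\frac{dm(s)}{s-\lambda}\Big)\Big]\qquad(\lambda\in\C_+).
\]
Let $\Im\lambda\to0$. Since $k$ is real and analytic on the positive axis, Stieltjes inversion gives $d\nu\le2\pi k\lambda\,dm$ there. Thus $\nu$ vanishes on $(0,4)$, and $\int d\nu/(2k\lambda\ell)\le\pi$. Both claims follow, because $d\lambda/(2k\lambda)=v\,d\omega/\omega^2$.\qed

\section{Construction of the screens}\label{sec:construction}

A gas film filling $\e\ell<t<\e$ resonates at $\lambda$ and turns \eqref{eq:string} into an equality at leading order. We cut such a film into tiles, separated by narrow joints of liquid. The tiles form a planar network in which only neighbors are strongly coupled. We show that adjusting their thicknesses is nevertheless enough to prescribe every entry of $H$. Vectors and modes in this section are real.

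\subsection{A discrete model}

Let $\cG=\{1,\dots,2d-1\}^2$ be the square grid graph. A site $i=(i_1,i_2)$ is called even or odd according to the parity of $i_1+i_2$. Let $b_i=1-\deg i$ at odd sites and $b_i=-\deg i$ at even sites. For $c\in\R^{\cG}$ put
\[
 \mathfrak q_p(c)=\sum_{i\sim i'}(c_i-c_{i'})^2+\sum_i(b_i+p_i)c_i^2 ,
\]
where the first sum runs over the edges. The parameter $p$ is supported on the $d(d+1)/2$ sites $(s+r,s-r)$ with integers $0\le r<s\le d$.

\begin{lemma}\label{lem:grid}
The kernel of the form $\mathfrak q_0$ has dimension $d$, and is parametrized by the values at $(1,1),(3,1),\dots,(2d-1,1)$. Restricting $\mathfrak q_p$ to this kernel gives a linear bijection from the parameters $p$ onto the quadratic forms on the kernel.
\end{lemma}

\begin{proof}
Extend $c$ by zero outside $\cG$. It lies in the kernel if and only if $\sum_{i'\sim i}c_{i'}$ equals $0$ at even sites $i\in\cG$ and $c_i$ at odd ones. Summing $c_ic_{i'}$ over the edges in two ways gives $\sum_{i\text{ odd}}c_i^2=0$. So $c$ lives on even sites, and $u=(-1)^{i_2}c$ solves the discrete wave equation
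\[
 u(i_1,i_2+1)+u(i_1,i_2-1)=u(i_1+1,i_2)+u(i_1-1,i_2)\qquad(i\in\cG\text{ odd}).
\]
It is therefore determined by its $d$ values in the first row.

Conversely, let $(y_r)_{r\in\mathbb Z}$ be even and $2d$-periodic, with $y_0=0$ and $y_1,\dots,y_d$ arbitrary. The function $u(s+r,s-r)=y_s-y_r$ solves the wave equation and vanishes when $i_1$ or $i_2$ equals $0$ or $2d$. Its values $y_s-y_{s-1}$ in the first row are arbitrary, so these functions give the whole kernel. The squares $(y_s-y_r)^2$, $0\le r<s\le d$, form a basis of the quadratic forms in $y_1,\dots,y_d$.
\end{proof}

\subsection{Tilings of the wall}

Divide $[0,1]^2$ by horizontal and vertical lines into rectangles $Y_i$, $i\in\cG$. Let $\Psi$ be a smooth embedding of a neighborhood of $[0,1]^2$ into $P$. The \emph{tiles} are $T_i=\Psi(Y_i)$. Let $\cF\subset L^2(P)$ be the span of their indicator functions. Let $\cL_p$ be the self-adjoint operator on $\cF$ whose quadratic form is $\mathfrak q_p$, and put $E=\ker\cL_0$.

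\begin{lemma}\label{lem:tiles}
Given finitely many functions in $L^2(P)$ and $\epsilon_1>0$, there is a tiling such that each of them is within $\epsilon_1$ of $E$. Moreover, for every rectangle $Y$ contained in some $Y_i$, with sides parallel to the axes, the diameter and the Poincar\'e constant of $\Psi(Y)$ are less than $\epsilon_1$.
\end{lemma}

\begin{proof}
There is a smooth embedding $\Psi_0$ of the closed unit disc into $P$ which omits an arbitrarily small area. For instance, use the exponential map of a complete metric on $P$, whose cut locus is a null set. Fix $\Psi_0$, and let $\Psi$ be its composition with the spiral
\[
 (y_1,y_2)\longmapsto\frac{1+my_1+(1-1/m)y_2}{m+2}\,e^{2\pi\ri my_1}.
\]
The spiral embeds the square and covers the disc up to an area $O(1/m)$. Take $d\ge m^2$. We have $|\partial_1\Psi|\le Cm$ and $|\partial_2\Psi|\le C/m$, and the Jacobian varies by a bounded factor on any rectangle of width at most $1/d$. The image of such a rectangle thus has diameter and Poincar\'e constant $O(1/m)$. For large $m$, the given functions are close to step functions on the $d$ cells $\Psi([\frac{s-1}d,\frac sd]\times[0,1])$.

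Now give the even-numbered columns, and all rows except the first, a small width. Give the odd-numbered columns equal widths. As the small width tends to zero, the tiles $T_{(2s-1,1)}$ converge to the $d$ cells, and the areas of all other tiles tend to zero. The kernel of $\mathfrak q_0$ does not depend on the widths, so Lemma~\ref{lem:grid} gives the claim.
\end{proof}

We treat several frequencies at once. Let $\omega_*<\omega_1<\dots<\omega_q$, and let $\bar\lambda$ be the value of $\lambda$ at $\omega_q$. Let $P_1,\dots,P_q\subset P$ be disjoint connected open sets. Each $P_j$ carries a tiling as in Lemma~\ref{lem:tiles}, with $\epsilon_1$ small in terms of $\mu$ and $\bar\lambda$, and is designed for $\omega_j$. We omit the index $j$: on $P_j$, the symbols $\lambda,\ell,d,E,\cL_p$ refer to $\omega_j$ and its tiling. From now on $\cF$ is spanned by all the tiles, and $p$ collects all the parameters. Constants may depend on the tilings. Put
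\[
 \theta=1-\ell,\qquad \tau=\e^{1/3},\qquad w_0=\e^2/\tau .
\]

Let $e$ be the common side of two adjacent tiles, let $y_e$ be the coordinate which is constant on it, and set $\beta_e=\theta\int_e|\nabla y_e|\,ds$. Let $Y_i^w$ be obtained from $Y_i$ by moving each such side inwards by $\beta_ew/2$. The screen $D_\e(p)$ is the union of the bubbles
\[
 B_i=\Psi(Y_i^{w_0})\times(\e h_i,\e),\qquad h_i=\ell\Big(\lambda+\tau\,\frac{b_i+p_i}{\theta|T_i|}\Big)=\ell+O(\tau),
\]
where $\ell(\cdot)$ is the function in \eqref{eq:ell}. For a vector $c=(c_i)$ put
\[
 \cC(c)=\sum_i\frac{|T_i|}{h_i}c_i^2+\tau\sum_{i\sim i'}(c_i-c_{i'})^2,\qquad
 \hat c=\sum_i\sqrt{1-h_i}\;c_i1_{T_i}\in\cF .
\]
Since $1/(h_i(1-h_i))$ is the argument of $\ell(\cdot)$ in the definition of $h_i$,
\begin{equation}\label{eq:A}
 \cC(c)=\langle\cA_p\hat c,\hat c\rangle+O(\tau^2)|c|^2,\qquad \cA_p:=\bigoplus_j\Big(\lambda+\frac\tau\theta\cL_p\Big).
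\end{equation}

\subsection{The modes of a tiled screen}

\begin{lemma}\label{lem:modes}
For small $\e$, the screen $D_\e(p)$ has exactly $\dim\cF$ modes with $\lambda_n\le2\bar\lambda$. For these modes there are $\hat c_n\in\cF$, orthonormal up to $o(1)$, such that
\[
 (\cA_p-\lambda_n)\hat c_n=o(\tau),\qquad f_n=(\lambda_n\theta)^{-1/2}\,\hat c_n+o(1).
\]
The estimates are uniform for $|p|\le1$.
\end{lemma}

\begin{proof}
\textbf{$\bullet$ Upper bound for the energy.}
We construct $u_c\in\cV$, linear in $c$ and equal to $c_i$ on $B_i$, with
\begin{equation}\label{eq:upper}
 \e\,a(u_c)\le\cC(c)+o(\tau)|c|^2 .
\end{equation}
It suffices to treat one tiling, since the supports will be disjoint. For $0<w\le\sqrt\e$ let $\varrho_i$ and $\varrho_i'$ be the distances from $y\in[0,1]^2$ to $Y_i^w$ and to $\bigcup_{i'\ne i}Y_{i'}^w$. Put $\varphi_i(y,w)=\varrho_i'/(\varrho_i+\varrho_i')$. This function equals $1$ on $Y_i^w$ and $0$ on the other shrunken rectangles. On the joints, which have area $O(w)$,
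\[
 |\nabla_{y,w}\varphi_i|\le C/(\varrho_i+\varrho_i')\le C/w .
\]
Consider the joint between $Y_i$ and $Y_{i'}$, at distance $r\ge Cw$ from the vertices of the subdivision. There $\varphi_i$ and $\varphi_{i'}=1-\varphi_i$ are affine across the joint, and the other gradients are $O(1/r)$. By the coarea formula and the choice of $\beta_e$,
\begin{equation}\label{eq:joint}
 \int\Big|\nabla_x\sum_ic_i\varphi_i\Big|^2dx=\frac1{\theta w}\Big(\sum_{i\sim i'}(c_i-c_{i'})^2+o(1)|c|^2\Big).
\end{equation}
Extend $\varphi_i$ outside the square by nearest-point projection, and let $\vartheta=(1-\e^{-1/2}\operatorname{dist}(y,[0,1]^2))_+$. Formula \eqref{eq:joint} still holds on the support of $\vartheta$. With $J=[\e\min_ih_i,\e]$ and $x=\Psi(y)$, define
\begin{gather*}
 w(t)=\min\big(w_0+\operatorname{dist}(t,J),\sqrt\e\big),\\
 u_c(x,t)=\vartheta(y)\chi_0(t)\sum_ic_i\,\varphi_i(y,w(t))\,\min\Big(\frac t{\e h_i},1\Big).
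\end{gather*}
For $|c|=1$, the contributions to $a(u_c)$ are as follows.
\begin{itemize}
\item[--] The gradient vanishes in the gas.
\item[--] The derivative of the last factor gives at most $(1+O(\e))\sum|T_i|c_i^2/(\e h_i)$ over the sets $\Psi(Y_i^{\sqrt\e})$. It gives $O(\e^{-1/2})$ over the remaining area, which is $O(\sqrt\e)$.
\item[--] For $t\in J$, the tangential derivatives give $(\tau/\e)\big(\sum(c_i-c_{i'})^2+o(1)\big)$. This follows from \eqref{eq:joint}, since $|J|=\e(\theta+O(\tau))$ and the last factor is $1+O(\tau)$ there.
\item[--] For $t\notin J$, the derivatives of the $\varphi_i$ give $O\big(\int_{\operatorname{supp}\chi_0\setminus J}dt/w(t)\big)=O(\e^{-1/2})$.
\item[--] The derivatives of $\vartheta$ and $\chi_0$, and the term $\int u_c^2$, give $O(\e^{-1/2})$.
\end{itemize}
Since $\sqrt\e=o(\tau)$, this proves \eqref{eq:upper}. We also note that
\begin{equation}\label{eq:mass}
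 \e\,b(u_c)=\|\hat c\|^2+O(\e)|c|^2,\qquad \|u_c(\cdot,\e)-\theta^{-1/2}\hat c\|_{L^2(P)}=o(1)|c| .
\end{equation}

\medskip\noindent\textbf{$\bullet$ Lower bound for the energy.}
For $u\in\cV$ let $c=c(u)$ be the vector of its means on the bubbles. We claim that
\begin{equation}\label{eq:lower}
 \e\,a(u)\ge\cC(c)-o(\tau)|c|^2+4\bar\lambda\,\e\,b(u-u_c).
\end{equation}
Put $\mathcal N^2=(\e/\delta)\int_D|\nabla u|^2$. We split $\e\,a(u)$ into $\mathcal N^2/2$, the remaining energy in the columns $\Psi(Y_i^{w_0})\times(0,\e)$, the energy in the joints, and a nonnegative rest.

In the $i$-th column apply \eqref{eq:string}, with $2\delta$ in place of $\delta$, and integrate over $B_i$. Since $\int_{B_i}u^2\ge|B_i|c_i^2$, this column contributes at least $(1-O(\e))|T_i|c_i^2/h_i$.

In the joint along $e$, for $\e\max_ih_i<t<\e$, apply Cauchy--Schwarz along the gradient lines of $y_e$. Omit the lines within $Cw_0$ of the ends of $e$, so that the regions used for different joints are disjoint. The remaining lines cross from $B_i$ to $B_{i'}$ and have length $(1+o(1))\beta_ew_0/|\nabla y_e|$. If $u^\pm$ are the values at their ends, the joint contributes at least
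\[
 (1-o(1))\frac\e{\beta_ew_0}\iint|\nabla y_e|\,(u^+-u^-)^2\,ds\,dt .
\]
The trace inequality at each height, together with the Poincar\'e inequality, bounds the integral of $(u-c_i)^2$ over the lateral faces of $B_i$ by $C\int_{B_i}|\nabla u|^2\le C\e\mathcal N^2$. So the joint contributes at least
\[
 (1-o(1))\,\tau(c_i-c_{i'})^2-C\tau|c|\,\mathcal N .
\]
Adding up and using Young's inequality, we get $\e\,a(u)\ge\cC(c)-o(\tau)|c|^2+\mathcal N^2/4$. The Poincar\'e constants of the bubbles are small with $\epsilon_1$ and $\e$, so $\mathcal N^2/4\ge4\bar\lambda\,\e\,b(u-u_c)$. This proves \eqref{eq:lower}.

\medskip\noindent\textbf{$\bullet$ Conclusion.}
By \eqref{eq:upper} and \eqref{eq:lower} there is $\tau'=o(\tau)$ such that the form $\mathfrak r(u)=\e\,a(u)-\cC(c(u))+\tau'|c(u)|^2$ satisfies
\[
 \mathfrak r(u)\ge4\bar\lambda\,\e\,b(u-u_{c(u)})\ge0,\qquad \mathfrak r(u_c)=o(\tau)|c|^2 .
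\]
Let $\lambda_n\le2\bar\lambda$ and $u=(\lambda_n/\e)^{1/2}\phi_n$. Then $\e\,b(u)=1$, so $c=c(u)$ is bounded. The function $u'=u-u_c$ has zero means, and testing the eigenvalue equation with it gives
\[
 \mathfrak r(u,u')=\lambda_n\,\e\,b(u')\le\tfrac12\mathfrak r(u).
\]
Hence $\mathfrak r(u)\le2\mathfrak r(u,u_c)$, and by Cauchy--Schwarz $\mathfrak r(u)\le4\mathfrak r(u_c)=o(\tau)$. It follows that $\e\,b(u')$ and $\e\,a(u')=\mathfrak r(u')$ are $o(\tau)$, and that $\mathfrak r(u,u_{c'})=o(\tau)|c'|$ for all $c'$. Testing the eigenvalue equation with $u_{c'}$ now gives
\[
 \cC(c,c')=\lambda_n\langle\hat c,\hat c'\rangle+o(\tau)|c'| .
\]
Set $\hat c_n=\hat c$. The first estimate follows from \eqref{eq:A}. The second follows from \eqref{eq:mass}, since $f_n=\lambda_n^{-1/2}u(\cdot,\e)$ and $\|u'(\cdot,\e)\|^2_{L^2(P)}\le C\e\,a(u')$ by \eqref{eq:string}. The $b$-orthogonality of the modes shows that the $\hat c_n$ are orthonormal up to $o(1)$. So there are at most $\dim\cF$ such modes. There are at least as many by \eqref{eq:upper}, \eqref{eq:mass} and the min-max principle.
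\end{proof}

\subsection{Exact tuning}

The error $o(\tau)$ in Lemma~\ref{lem:modes} is much larger than the bandwidth $\e$. In addition, the term $\Phi^*C_k'\Phi$ in \eqref{eq:H} couples all the bubbles through the liquid. A fixed point argument compensates for both without computing them. Let $\Pi_0$ be the orthogonal projection of $L^2(P)$ onto $E$.

\begin{lemma}\label{lem:tuning}
For each $j$ let $H_0$ be a real symmetric operator on $E$. There are parameters $p_\e\to0$ such that, for the screens $D_\e(p_\e)$ and at each $\omega_j$,
\[
 K_\e(z)\longrightarrow\ell\,N^*(H_0-z)^{-1}\Pi_0N\qquad\text{locally uniformly in }\C_+ .
\]
\end{lemma}

\begin{proof}
Choose $r_0>0$ so that the nonzero eigenvalues of each $\cL_0/\theta$ exceed $4r_0$ in modulus. For small $|p|$, the operator $\cL_p/\theta$ has $d$ eigenvalues in $(-r_0,r_0)$, with spectral projection $\Pi_p=\Pi_0+O(|p|)$, and no others in $(-3r_0,3r_0)$.

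By Lemma~\ref{lem:modes}, every $\lambda_n\le2\bar\lambda$ is within $o(\tau)$ of the spectrum of $\cA_p$. Fix $j$. All the $\lambda_n$ then stay at distance at least $r_0\tau/2$ from the circle $|\zeta-\lambda|=2r_0\tau$. Up to $o(1)$, the vector $\hat c_n$ lies in the range of $\Pi_p$ if $\lambda_n$ is inside the circle, and is orthogonal to it otherwise. Since the $\hat c_n$ form an almost orthonormal basis of $\cF$, exactly $d$ modes lie inside. Build $\Phi$ and $H$ on these, and put $Z=\ell^{-1/2}\Theta\Phi$. Using Lemma~\ref{lem:modes}, \eqref{eq:H}, $\lambda\theta\ell=1$ and $\e=o(\tau)$, we get
\begin{equation}\label{eq:Z}
 Z^*Z=I+o(1),\qquad ZZ^*=\Pi_p+o(1),\qquad \frac\e{\tau\ell}\,ZHZ^*=\cL_p\Pi_p+o(1),
\end{equation}
uniformly in $p$. Since $\Pi_0\cL_0=0$, it follows that
\[
 \Xi_\e(p):=\Big(\frac\e{\tau\ell}\big(\Pi_0ZHZ^*|_E-H_0\big)\Big)_{j=1}^q=\mathcal Ip+O(|p|^2)+o(1),
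\]
where $\mathcal Ip=(\Pi_0\cL_p|_E)_j$. By Lemma~\ref{lem:grid}, $\mathcal I$ is a linear bijection onto the $q$-tuples of real symmetric operators.

For fixed $\e$ the map $\Xi_\e$ is continuous. Indeed, $A$ and $B$ depend strongly continuously on $p$. So does $(A-\zeta B)^{-1}$ for $\zeta$ on the circle, where it is uniformly bounded. By \eqref{eq:T}, $\Phi\Phi^*$ and $\Phi\Lambda\Phi^*$ are contour integrals of this operator with scalar weights. Hence $\Phi H\Phi^*=\Phi\Lambda\Phi^*-\Phi\Phi^*C_k'\Phi\Phi^*$ is strongly continuous, which suffices because $E$ is finite-dimensional.

For every small $r>0$, the map $p\mapsto p-\mathcal I^{-1}\Xi_\e(p)$ sends the ball $|p|\le r$ into itself once $\e$ is small. Brouwer's theorem gives $p_\e\to0$ with $\Xi_\e(p_\e)=0$.

For these parameters, \eqref{eq:Z} shows that $Z=O_\e+o(1)$, where $O_\e$ is an isometry of $\R^d$ onto $E$. The equation $(\Pi_0Z)H(\Pi_0Z)^*=H_0$ then gives $H=O_\e^*H_0O_\e+o(1)$. In particular $\Lambda$ is bounded, so the $d$ modes satisfy $\lambda_n-\lambda=O(\e)$. All other modes satisfy $|\lambda_n-\lambda|\ge2r_0\tau>\sqrt\e$. Our $d$ modes are thus exactly the resonant ones, and $K_\e=\ell N^*Z(H-z)^{-1}Z^*N$ has the stated limit.
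\end{proof}

\subsection{End of the proofs}

\noindent\textbf{$\bullet$ Proof of the converse statements in Theorem~\ref{th:closure}.}
We prove more generally that oscillator measures $M_1,\dots,M_q$ are attained simultaneously whenever
\begin{equation}\label{eq:patch}
 \langle M_j(\R)g,g\rangle\le\ell_j\|N_jg\|^2_{L^2(P_j)}\qquad\text{for all $g$ and $j$},
\end{equation}
where $N_j$ is the operator $N$ at $\omega_j$. Part (i) is the case $q=1$, $P_1=P$. For (iii), a diagonal argument allows us to assume that the inequality is strict. We then take for $P_j$ disjoint strips with area fractions larger than $M_j(\R)/(k_j\ell_j)$.

Fix $j$ and omit it, regarding $N$ as a map into $L^2(P_j)$. Fix a compact subset of $\C_+$. We approximate $K_M$ on it, in norm and to any accuracy, by a limit of the kind in Lemma~\ref{lem:tuning}.

First replace $(s-z)^{-1}$ by a compactly supported step function of $s$. The values of $M$ are real, nonnegative and compact, so we may truncate their spectral decompositions. This replaces $K_M$ by
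\[
 \sum_{r=1}^n\frac{\langle\cdot,g_r\rangle g_r}{s_r-z},\qquad\text{with $g_r$ real and}\quad\sum_r|\langle g,g_r\rangle|^2\le\ell\|Ng\|^2 .
\]
The map $\sqrt\ell\,Ng\mapsto(\langle g,g_r\rangle)_r$ extends to a real contraction on $L^2(P_j)$. Its adjoint $L$ sends the canonical basis vectors to functions $Le_r$ with $\sqrt\ell\,N^*Le_r=g_r$. Since $N^*$ is compact, there is an isometry $L'$ from $\R^n$ into the real functions orthogonal to the range of $L$, with $\|N^*L'\|$ as small as we wish. Then $L+L'(I-L^*L)^{1/2}$ is an isometry. Up to an arbitrarily small error, we may thus assume that $g_r=\sqrt\ell\,N^*u_r$ with $u_1,\dots,u_n$ real and orthonormal.

By Lemma~\ref{lem:tiles} and the Gram--Schmidt process, we may further assume that the $u_r$ belong to the space $E$ of a tiling with arbitrarily small tiles. Let $H_0u_r=s_ru_r$, and let $H_0$ be a large constant $s$ on the orthogonal complement of the $u_r$ in $E$. This complement contributes at most $\ell\|N\|^2/|s-z|$ to the limit in Lemma~\ref{lem:tuning}. The approximation is complete.

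Lemmas~\ref{lem:tuning} and~\ref{lem:reduction} now give screens whose limiting responses are as close to the $S_{M_j}$ as we wish on the compact set. To conclude, let the error and the diameters of the tiles tend to zero, and let the compact set exhaust $\C_+$, sufficiently slowly as $\e\to0$.\qed

\medskip

\noindent\textbf{$\bullet$ Proof of Theorem~\ref{th:law}(ii).}
Replacing $\cR$ by $\cR/n$ with a large integer $n$, we may assume that only $\xi=0$ propagates. Choose continuous, compactly supported $\tilde\alpha_j\ge0$ with $\tilde\alpha_j>\alpha_j$ on $I_j$, whose integrals over $\R$ still satisfy \eqref{eq:budget}. Put
\[
 S_j(z)=\exp\Big(\frac\ri\pi\int_\R\frac{\tilde\alpha_j(s)}{s-z}\,ds\Big),\qquad K_j=\ri\,\frac{1-S_j}{1+S_j}.
\]
Then $|S_j|<1$ and $\Im K_j>0$ in $\C_+$, and $-\ri yK_j(\ri y)\to\frac1{2\pi}\int\tilde\alpha_j$ as $y\to\infty$. By the Herglotz representation, $K_j=K_{M_j}$ for a positive measure of mass $\frac1{2\pi}\int\tilde\alpha_j$. Theorem~\ref{th:closure}(iii) gives screens with $S^{\omega_j}\to S_j$ for all $j$. Finally, $-\log|S_j(\sigma+\ri\gamma)|$ is the Poisson integral of $\tilde\alpha_j$, which exceeds $\alpha_j$ on $I_j$ when $\gamma$ is small.\qed

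\medskip

\noindent\textbf{$\bullet$ Proof of Theorem~\ref{th:super}.}
By \eqref{eq:SM}, $S_M(\ri\gamma)g=0$ if and only if $K_M(\ri\gamma)g=\ri g$. If $\gamma\Pi\le\ell W$, apply Theorem~\ref{th:closure} to the Dirac mass at $0$ with weight $\gamma\Pi$.

Conversely, suppose that $S(\omega,\e\gamma)\Pi\to0$. Then some $M$ satisfying \eqref{eq:main} has $K_M(\ri\gamma)\Pi=\ri\Pi$. Let $g'\in\cH$ and $g=\Pi g'$. The imaginary part of $\langle K_M(\ri\gamma)g,g\rangle$ gives $\int(s^2+\gamma^2)^{-1}d\langle Mg,g\rangle=\|g\|^2/\gamma$. By Cauchy--Schwarz,
\[
 \|g\|^4=|\langle K_M(\ri\gamma)g,g'\rangle|^2\le\frac{\|g\|^2}\gamma\,\langle M(\R)g',g'\rangle .
\]
Hence $\gamma\Pi\le M(\R)\le\ell W$.\qed

\begin{remark}\label{rem:balls}
Fix $\e$. If screens converge in measure, the operators $\cT$ converge strongly. Since $F_k$ and $C_k$ are compact, \eqref{eq:LS} shows that $S^\omega$ converges. By Vitali's covering theorem, each $B_i$ is a limit in measure of finite unions of disjoint closed balls contained in it. All three theorems therefore remain true if only such unions are admitted as screens.
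\end{remark}

\section{Numerical illustration}\label{sec:illustration}

Suppose that $|R|\le e^{-\alpha}$ is required on a narrow band of width $\Delta\omega$ around $\omega$. Two lengths are involved:
\[
 \e_{\rm R}=\frac\alpha{\pi k}\,\frac{\Delta\omega}\omega,\qquad \e_0=\frac1\omega\sqrt{\frac{\kappa_b}\rho}.
\]
The first is the thickness demanded by \eqref{eq:Rozanov}. Since $\e\ell=\frac12\big(\e+\sqrt{\e^2-4\e_0^2}\big)$, Theorem~\ref{th:law} says that the optimal thickness is, at leading order,
\[
 \e_{\min}=\begin{cases}2\e_0,&\e_{\rm R}\le\e_0,\\[2pt] \e_{\rm R}+\e_0^2/\e_{\rm R},&\e_{\rm R}\ge\e_0 .\end{cases}
\]
Table~\ref{tab} evaluates this asymptotic formula for air in water. For narrow bands the thickness is set by the materials, and the causality bound underestimates it by an arbitrarily large factor. For $\e_{\rm R}\gg\e_0$ the ratio of the two tends to one.

\begin{table}[h]
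\centering
\begin{tabular}{lcccc}
\hline
$\Delta\omega/\omega$ & $0.5\%$ & $1\%$ & $2\%$ & $5\%$\\
\hline
$\e_{\rm R}$ (mm) & 0.87 & 1.75 & 3.50 & 8.75\\
$\e_{\min}$ (mm) & 3.77 & 3.77 & 4.51 & 9.15\\
\hline
\end{tabular}
\caption{Thickness needed for an attenuation of $20$ dB near $1$ kHz, with $v=1500$ m/s, $\rho=10^3$ kg/m$^3$ and $\kappa_b=1.4\times10^5$ Pa.}\label{tab}
\end{table}

\begin{thebibliography}{99}

\bibitem{ACCS} H. Ammari, D. P. Challa, A. P. Choudhury and M. Sini. The equivalent media generated by bubbles of high contrasts: volumetric metamaterials and metasurfaces. \emph{Multiscale Model. Simul.} 18, 2020. arXiv:1811.02912.

\bibitem{ADHLY} H. Ammari, B. Davies, E. O. Hiltunen, H. Lee and S. Yu. Bound states in the continuum and Fano resonances in subwavelength resonator arrays. \emph{J. Math. Phys.} 62, 2021.

\bibitem{AFGLZ} H. Ammari, B. Fitzpatrick, D. Gontier, H. Lee and H. Zhang. A mathematical and numerical framework for bubble meta-screens. \emph{SIAM J. Appl. Math.} 77, 2017. arXiv:1608.02733.

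\bibitem{AGV} H. Ammari, Y. Gao and L. Vrabac. Reduced order model for broadband superabsorption of waves by metascreens. arXiv:2603.11962, 2026.

\bibitem{CS} M. Camar-Eddine and P. Seppecher. Closure of the set of diffusion functionals with respect to the Mosco-convergence. \emph{Math. Models Methods Appl. Sci.} 12, 2002.

\bibitem{CdV} Y. Colin de Verdi\`ere. Sur une hypoth\`ese de transversalit\'e d'Arnold. \emph{Comment. Math. Helv.} 63, 1988.

\bibitem{DZ} S. Dyatlov and M. Zworski. \emph{Mathematical Theory of Scattering Resonances}. American Mathematical Society, 2019.

\bibitem{Han} N. Han, R. Zhao, S. Yang, M. Li, H. Chen and Y. Yang. Causality sum rules in conventional scattering matrices. arXiv:2608.10427, 2026.

\bibitem{Krein} M. G. Krein. On certain problems on the maximum and minimum of characteristic values and on the Lyapunov zones of stability. \emph{Amer. Math. Soc. Transl.} (2) 1, 1955.

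\bibitem{KSH} Y. Kriman, A. Shlivinski and Y. Hadad. Broadband absorption bounds for coated PEC spheres: curvature, angular momentum, and localized sources. arXiv:2611.20479, 2026.

\bibitem{KZM} Z. Kuang, L. Zhang and O. D. Miller. Maximal single-frequency electromagnetic response. \emph{Optica} 7, 2020. arXiv:2002.00521.

\bibitem{Leroy} V. Leroy, A. Strybulevych, M. Lanoy, F. Lemoult, A. Tourin and J. H. Page. Superabsorption of acoustic waves with bubble metascreens. \emph{Phys. Rev. B} 91, 020301, 2015.

\bibitem{MW} C. Mahaux and H. A. Weidenm\"uller. \emph{Shell-Model Approach to Nuclear Reactions}. North-Holland, 1969.

\bibitem{MS} G. W. Milton and P. Seppecher. Realizable response matrices of multi-terminal electrical, acoustic and elastodynamic networks at a given frequency. \emph{Proc. R. Soc. A} 464, 2008.

\bibitem{Rozanov} K. N. Rozanov. Ultimate thickness to bandwidth ratio of radar absorbers. \emph{IEEE Trans. Antennas Propag.} 48, 1230--1234, 2000.

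\bibitem{YCFS} M. Yang, S. Chen, C. Fu and P. Sheng. Optimal sound-absorbing structures. \emph{Mater. Horiz.} 4, 2017.

\bibitem{ZMM} L. Zhang, F. Monticone and O. D. Miller. All electromagnetic scattering bodies are matrix-valued oscillators. \emph{Nat. Commun.} 14, 2023. arXiv:2211.04457.

\end{thebibliography}

\end{document}
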